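# Secret key authentication capacity region with interaction: average and typical authentication rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source and a destination share a secret key, a discrete memoryless wiretap channel, and a two-way public link. An adversary controls the link, the timing of both parties, and every symbol that reaches the destination. We determine the optimal trade-off between the authentication rate $\alpha$ and the key consumption rate $\kappa$, over all interactive codes and for every channel. It is
$$\alpha=\min\{\kappa,\ (\kappa+\Delta)/2\}.$$
Under the traditional (average) metric, $\Delta$ is the Kullback–Leibler distance from the destination's channel to the degraded versions of the adversary's channel. Under the typical metric, it is the unique information of Bertschinger et al., maximized over inputs. Neither formula has an auxiliary random variable, and the first holds with a strong converse.

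Consequently, the square-root bound of noiseless authentication can be broken if and only if the destination's channel is not a degraded version of the adversary's. Unauthenticated feedback alone is enough to break it. On some channels of zero secrecy capacity, where one-way codes save no key, interactive codes save key at nearly the Shannon capacity of the channel.

## I. Introduction

Over a noiseless channel, authentication is limited by a square root: with $N$ possible keys, an adversary can forge with probability about $N^{-1/2}$ [3], [4]. Naor, Segev and Smith [7] showed that interaction does not change this. Noise does. Lai, El Gamal and Poor [5] showed that a short key can give a forgery probability of about $1/N$ if the channel has positive secrecy capacity. Two questions follow. Which channels help with authentication, and how many bits of key is one channel use worth?

These questions have been studied for one-way codes. Gungor and Koksal [6] derived achievable exponents. Perazzone, Graves, Yu and Blum [1] formulated the region of message, authentication and key consumption rates. They gave an inner bound under the traditional metric, the expected probability of forgery, and left the converse open. The obstacle they identify is that a converse must handle all unlikely behaviours of the adversary's channel together. Their companion paper [2] determines the one-way region under a typical metric, which discounts those behaviours. In [1], [2] and [5], the channel saves key by providing secrecy.

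Interaction has mostly been studied without a uniform key. Maurer and Wolf [10] decided when correlated observations permit key agreement over an unauthenticated link. Renner and Wolf [11] and Chandran et al. [12] authenticate with weak secrets. Jiang [13] treats keyless protocols in which the adversary's own transmissions are noisy. None of these works gives the trade-off above.

We answer both questions for interactive codes, under both metrics. The resource that matters turns out to be the adversary's inability to *simulate* the destination's observation, and this can be present when no secrecy is available. The converse covers all unlikely behaviours of the channel with one change of measure. The coding scheme meets it even against an adversary who passes some symbols, overwrites others, and uses the destination as an oracle.

We treat a single message. The converse also applies to the one-way codes of [1] and is tight for their binary symmetric examples. We do not determine the one-way average region in general.

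Section II gives the formulation and Section III reviews the methods on which we build. The results are in Section IV and examples are in Section V. The appendices contain the proofs.

## II. Formulation

### A. Notation

Alphabets are finite and logarithms are to base 2. We write $\mathcal P(\mathcal X)$ for the distributions on $\mathcal X$ and $\mathcal P(\mathcal Y|\mathcal X)$ for the channels from $\mathcal X$ to $\mathcal Y$. Entropy, mutual information and divergence are $\mathbb H$, $\mathbb I$ and $\mathbb D$. The binary entropy and divergence are $h_2$ and $d_2$. We put $[L]=\{1,\dots,L\}$.

Throughout, $t\in\mathcal P(\mathcal Y|\mathcal X)$ and $q\in\mathcal P(\mathcal Z|\mathcal X)$ are fixed, and $C$ is the Shannon capacity of $t$. The joint law of an input with law $\rho$ and the output of $t$ is $\rho\times t$. For $\nu\in\mathcal P(\mathcal Y|\mathcal Z)$, let $\nu q(y|x)=\sum_z\nu(y|z)q(z|x)$. We call $t$ a *degraded version* of $q$ if $t=\nu q$ for some $\nu$.

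The results are expressed through
$$
\Delta_{\mathrm A}(\rho)=\min_{\nu\in\mathcal P(\mathcal Y|\mathcal Z)}\mathbb D(t\,\|\,\nu q\,|\,\rho),
\qquad
\Delta_{\mathrm T}(\rho)=\min_{\substack{(X,Y)\sim\rho\times t\\ (X,Z)\sim\rho\times q}}\mathbb I(X;Y|Z).
$$
The second minimum is over all joint laws of $(X,Y,Z)$ with the two stated marginals. The first quantity is the weighted output deficiency of [15], and the second is the unique information $UI(X;Y\setminus Z)$ of [14]. The symbol $\bullet$ stands for either $\mathrm A$ or $\mathrm T$, and
$$\Delta_\bullet=\max_{\rho\in\mathcal P(\mathcal X)}\Delta_\bullet(\rho).$$

### B. Model

As in [1], the source, destination and adversary are called Alice, Bob and Gríma. Alice has a message $M$, uniform on $\mathcal M$. She and Bob share an independent key $K$, uniform on $\mathcal K$. All three have independent private coins.

A *code* of block length $n$ is a fixed finite list of steps, each of one of three kinds:

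1. Alice sends a symbol over the public link.
2. Bob sends a symbol over the public link.
3. Alice sends a symbol into the noisy channel. There are $n$ steps of this kind.

The public alphabets may have any finite size. Each symbol sent may depend on everything its sender knows. At the end Bob outputs $\hat M\in\mathcal M\cup\{\mathbf !\}$, where $\mathbf !$ is a rejection.

The *noise* is a table of independent pairs $(Y_i(x),Z_i(x))$, for $i\in[n]$ and $x\in\mathcal X$, with marginals $t(\cdot|x)$ and $q(\cdot|x)$. If the $i$-th input is $X_i$, the outputs are $Y_i=Y_i(X_i)$ and $Z_i=Z_i(X_i)$. The joint law of a pair does not depend on $i$ and is otherwise arbitrary.

In an *honest run*, every public symbol and every $Y_i$ is delivered. In an *attack*, Gríma sees each public symbol and each $Z_i$ when it is produced. He decides when each party takes its next step, and he chooses every symbol that either party receives. If Alice has already sent $X_i$, he may instead let $Y_i$ through, unseen, as Bob's $i$-th noisy symbol. In particular, he may finish with Alice before starting with Bob, just as in [1] he sees his whole observation before choosing Bob's.

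The single-round codes of [1] and [2] are the codes with no public steps. We call them *one-way*.

### C. Operational Definitions

The *probability of message error* is $\Pr(\hat M\ne M)$ in an honest run. Let $\Theta$ consist of $M$, $K$, Alice's coins and the noise. For a given attack, put
$$\omega(\Theta)=\Pr\big(\hat M\notin\{M,\mathbf !\}\,\big|\,\Theta\big).$$

**Definition 1.** A code of block length $n$ is an $(r,\alpha,\kappa,\epsilon,n)$ *average authentication* code if $|\mathcal M|\ge2^{nr}$, $|\mathcal K|\le2^{n\kappa}$, the probability of message error is at most $\epsilon$, and every attack has
$$\mathbb E[\omega(\Theta)]\le2^{-n\alpha}.$$
It is a *typical authentication* code if the last inequality is replaced by $\Pr(\omega(\Theta)>2^{-n\alpha})\le\epsilon$.

For one-way codes and attacks that replace Bob's entire observation, these are the metrics of [1] and [2].

**Definition 2.** The region $\mathcal C_{\mathrm A}(t,q)$ consists of the triples $(r,\alpha,\kappa)$, with $r>0$ and $\alpha,\kappa\ge0$, such that an $(r-\delta,\alpha-\delta,\kappa+\delta,\delta,n)$ average authentication code exists for every $\delta>0$ and all large $n$. The region $\mathcal C_{\mathrm T}(t,q)$ is defined in the same way from typical authentication codes.

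## III. Prior methods

### A. One-way strategies

Simmons' strategy [4] attains $\alpha=\kappa/2$ and makes no use of noise. Lai's strategy [5] attains $\alpha=\kappa$ by sending the key inside a wiretap code. The two are combined in [1]. Taking the channel input itself as the auxiliary variable, the resulting inner bound for the average metric is
$$r+\alpha\le\mathbb I(t,\rho),\qquad\alpha\le\kappa,\qquad2\alpha-\kappa\le\min_{\mu\in\mathcal P(\mathcal Z|\mathcal X)}\Big[\mathbb D(\mu\|q|\rho)+\big|\mathbb I(t,\rho)-\mathbb I(\mu,\rho)\big|^+\Big].\tag{1}$$
Here $\mathbb I(t,\rho)$ is the mutual information of $\rho\times t$, and $|a|^+=\max\{a,0\}$.

Under the typical metric, the one-way region [2] is the union over Markov chains $W-U-X-(Y,Z)$ of the triples with
$$r+\alpha\le\mathbb I(U,W;Y),\qquad\alpha\le\kappa,\qquad2\alpha-\kappa\le\mathbb I(U;Y|W)-\mathbb I(U;Z|W).\tag{2}$$
By Markov's inequality, (2) also contains the one-way average region. Hence one-way codes obey the square-root bound $2\alpha\le\kappa$ whenever $q$ is less noisy than $t$. We use (1) and (2) only for comparison.

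### B. Converses for noiseless channels

Maurer [8] derives bounds on forgery from hypothesis testing. Naor, Segev and Smith [7] handle interactive protocols by balancing two attacks. In the first, the adversary impersonates Alice. In the second, he impersonates Bob and then guesses the key. Our converse uses the same two attacks. Like Kitaev's bound for coin flipping (see [19]), it multiplies their costs. We add a simulation of the noisy channel and show that its cost enters the product only once.

### C. Challenge and response

Maurer and Wolf [10] authenticate by revealing message-dependent parts of an observation that the adversary cannot simulate. Banerjee et al. [15] observe that simulatability is equivalent to the vanishing of unique information. In [11] and [12], challenges and responses alternate, so that an adversary who alters the message must answer some challenges unaided. Our scheme draws on both ideas. To reach the exact exponent, it must make Gríma pay for almost every channel symbol, whichever false message he chooses.

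## IV. Main Contributions

Our main result determines both regions.

**Theorem 3.** *For every pair $(t,q)$ and $\bullet\in\{\mathrm A,\mathrm T\}$, a triple with $r>0$ and $\alpha,\kappa\ge0$ lies in $\mathcal C_\bullet(t,q)$ if and only if*
$$\alpha\le\kappa\qquad\text{and}\qquad2\alpha-\kappa\le\Delta_\bullet.\tag{3}$$

The direct part is proved in Appendix B and the converse in Appendix C. Thus the least key consumption rate is $\max\{\alpha,2\alpha-\Delta_\bullet\}$. Both constants are values of convex programs (Lemma 7). Any authentication rate below the optimum is reached with a number of public steps that does not grow with $n$, and the forgery bound holds for each fixed message.

The scheme starts from a simple idea. Alice sends random symbols, Bob echoes what he heard, and Alice releases a password if the echo is plausible. To obtain the password on his own, Gríma must simulate $t$ from $q$. However, he can let the symbols through and have Bob produce the echo for him.

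We therefore split the symbols and the key into many blocks, and let the message determine the stage at which each block is used. If Bob holds a false message, the two parties follow different schedules, and few blocks can be relayed between them. For every other block, Gríma must either guess the echo before Bob reveals it or guess the password before Alice does.

The converse holds at every block length.

**Theorem 4.** *There is a constant $\beta$, depending only on $(t,q)$, with the following property. Consider any code of block length $n$ with probability of message error $\epsilon$, and suppose that $\gamma=\frac12(1-\epsilon-|\mathcal M|^{-1})$ is positive. Put*
$$\lambda_\bullet=\Big(|\mathcal K|\,2^{\,n\Delta_\bullet+\beta\sqrt{3n/\gamma}}\Big)^{1/2}.$$
*Then each of the following holds for some attack that never lets a $Y_i$ through:*

*(a) $\mathbb E[\omega]\ge2\gamma/|\mathcal K|$ and $\Pr(\omega\ge\gamma/|\mathcal K|)\ge\gamma$;*

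*(b) $\mathbb E[\omega]\ge\gamma^2/(6\lambda_{\mathrm A})$;*

*(c) $\Pr\big(\omega\ge\gamma^2/(12\lambda_{\mathrm T})\big)\ge\gamma^2/12$.*

The proof is in Appendix C. By (a) and (b), the average region is unchanged if any fixed probability of message error below one is allowed. For small error, the bounds (3) are necessary even for a one-bit message. Since these attacks replace Bob's whole observation, Theorem 3 also holds against any adversary whose power lies between that of [1] and ours.

The message rate is absent from (3) because the public link is free. When the channel is only probed with random symbols, we can also account exactly for Alice's use of the link. Say that a code is *$(\rho,r_0)$-probing* if the inputs $X_1,\dots,X_n$ are i.i.d. with law $\rho$ and are part of Alice's coins, and her public symbols together range over at most $2^{nr_0}$ values.

**Theorem 5.** *For $(\rho,r_0)$-probing codes, the region under metric $\bullet$ is given by*
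$$r+\alpha\le r_0,\qquad\alpha\le\kappa,\qquad2\alpha-\kappa\le\Delta_\bullet(\rho).$$

The proof is in Appendix D. Unique information was known to vanish exactly under Blackwell dominance [14], and to lie between the one-way secret key rate and several upper bounds on the two-way rate [15], [16]. We know of no earlier coding theorem whose answer is its exact value for every distribution.

Finally, Alice does not need the public link in order to break the square-root bound.

**Corollary 6.** *Suppose that only Bob may use the public link. For each $\theta\in(0,1)$, the triples with*
$$r+\alpha\le(1-\theta)C,\qquad\alpha\le\kappa,\qquad2\alpha-\kappa\le\theta\Delta_\bullet$$
*are achievable. Consequently, under either metric:*

*(i) if $t$ is a degraded version of $q$, every achievable triple has $2\alpha\le\kappa$;*

*(ii) otherwise, for each $0<r<C$, the triple $(r,\kappa,\kappa)$ is achievable for all small enough $\kappa>0$.*

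This is also proved in Appendix D. We do not claim that the displayed inner bound is tight.

## V. Examples

The channels in this section are symmetric under exchanging 0 and 1. By Lemma 7, $\Delta_\bullet(\rho)$ is concave in $\rho$ and is the value of a convex minimization. We may therefore take the input uniform and the minimizers symmetric.

*A less noisy adversary.* Let $t$ be a binary symmetric channel (BSC) with crossover probability $0<p<1/2$. Let $q$ be an erasure channel with erasure probability $e>2p$.

The symmetric degraded versions of $q$ are the BSCs with crossover in $[e/2,1-e/2]$. In a symmetric coupling of $t$ and $q$, we have $\mathbb I(X;Y|Z)=e(1-h_2(s))$, where the crossover $s$ on erased positions can be at most $p/e$. Hence
$$\Delta_{\mathrm A}=d_2(p\,\|\,e/2),\qquad\Delta_{\mathrm T}=e\big(1-h_2(p/e)\big).$$
For $e\le4p(1-p)$, the channel $q$ is less noisy than $t$ [20, Ch. 5], so one-way codes save no key. At $e=4p(1-p)$, the largest values of $2\alpha-\kappa$ are as follows.

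| $p$ | $C$ | One-way | $\Delta_{\mathrm A}$ | $\Delta_{\mathrm T}$ |
|---|---|---|---|---|
| 0.10 | 0.531 | 0 | 0.036 | 0.053 |
| 0.25 | 0.189 | 0 | 0.051 | 0.061 |
| 0.40 | 0.0290 | 0 | 0.0187 | 0.0193 |

With $p=(1-a)/2$ we have $e/2=(1-a^2)/2$. As $a\to0$,
$$\Delta_{\mathrm A}\sim\frac{(a-a^2)^2}{2\ln2},\qquad C\sim\frac{a^2}{2\ln2},$$
so $\Delta_{\mathrm A}/C\to1$. An adversary who hears nothing has $\Delta_{\mathrm A}=C$. In this limit the channel is thus worth as much as if Gríma heard nothing, although its secrecy capacity is zero.

*Two binary symmetric channels.* Let $t$ and $q$ have crossovers $p<p'\le1/2$. Then
$$\Delta_{\mathrm A}=d_2(p\|p'),\qquad\Delta_{\mathrm T}=h_2(p')-h_2(p).$$
For the second formula, every coupling has $\mathbb I(X;Y|Z)\ge\mathbb I(X;Y)-\mathbb I(X;Z)$, with equality for the Markov chain $X-Y-Z$.

The bracket in (1) is the maximum of two convex functions of $\mu$, so for uniform $\rho$ we may take $\mu$ to be a BSC with some crossover $s$. For $s\le p$, the bracket is at least $d_2(s\|p')\ge d_2(p\|p')$. For $s\ge p$, it is at least $d_2(s\|p')+h_2(s)-h_2(p)$, which is affine and nondecreasing in $s$. Its minimum is therefore $d_2(p\|p')$. By Theorem 4 and the bound $r+\alpha\le C$ from (2), the single-round inner bound of [1] is exact for these channels.

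*Equal channels.* Let $t=q$ be a BSC with crossover in $(0,1/2)$, with independent noise. Authenticated public discussion yields secret key at a positive rate [9]. Nevertheless $\Delta_{\mathrm A}=\Delta_{\mathrm T}=0$, so no protocol can use this channel to shorten the key for its first authentication by a positive rate.

## Appendix A: Code construction primer

Let $\Gamma_{\mathrm A}$ be the set of $\zeta\in\mathcal P(\mathcal Y\times\mathcal Z|\mathcal X)$ whose $\mathcal Y$-marginal is $t$. Let $\Gamma_{\mathrm T}$ be the subset on which the $\mathcal Z$-marginal $\zeta_Z$ equals $q$. For $\nu\in\mathcal P(\mathcal Y|\mathcal Z)$, put
$$D_{\zeta,\nu}(x)=\sum_{y,z}\zeta(y,z|x)\log\frac{\zeta(y,z|x)}{q(z|x)\nu(y|z)}.$$
This is jointly convex and lower semicontinuous in $(\zeta,\nu)$. The first lemma puts the two metrics in a common form.

**Lemma 7.** *With $(X,Y,Z)\sim\rho\times\zeta$,*
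$$\Delta_\bullet(\rho)=\min_{\zeta\in\Gamma_\bullet,\,\nu}\sum_x\rho(x)D_{\zeta,\nu}(x)=\min_{\zeta\in\Gamma_\bullet}\big[\mathbb D(\zeta_Z\|q|\rho)+\mathbb I(X;Y|Z)\big],\tag{4}$$
$$\Delta_\bullet=\min_{\zeta\in\Gamma_\bullet,\,\nu}\ \max_xD_{\zeta,\nu}(x).\tag{5}$$
*Moreover, $\Delta_\bullet=0$ if and only if $t$ is a degraded version of $q$.*

*Proof.* By the chain rule,
$$\sum_x\rho(x)D_{\zeta,\nu}(x)=\mathbb D(\zeta_Z\|q|\rho)+\mathbb I(X;Y|Z)+\mathbb D(p_{Y|Z}\|\nu|p_Z).$$
Minimizing over $\nu$ gives the second equality in (4), and also the first when $\bullet=\mathrm T$. When $\bullet=\mathrm A$, the log-sum inequality gives $D_{\zeta,\nu}(x)\ge\mathbb D(t(\cdot|x)\|\nu q(\cdot|x))$. If the right side is finite, equality holds for
$$\zeta(y,z|x)=t(y|x)\,q(z|x)\,\nu(y|z)/\nu q(y|x),$$
with $0/0=0$. This proves (4).

For (5), restrict to the convex set of pairs for which every $D_{\zeta,\nu}(x)$ is finite. This does not change the infimum in (4). Indeed, we can mix $\nu$ with an arbitrarily small amount of the uniform law, and take $\zeta(y,z|x)=t(y|x)q(z|x)$ where $\rho(x)=0$. On this set the objective is finite, convex and lower semicontinuous in $(\zeta,\nu)$. It is linear in $\rho$, which ranges over a simplex. Sion's minimax theorem [21] exchanges the maximum and the infimum. The infimum is attained by lower semicontinuity on the compact set of all pairs.

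By (5), $\Delta_\bullet=0$ exactly when $q(z|x)\nu(y|z)$ belongs to $\Gamma_\bullet$ for some $\nu$. This means $t=\nu q$. ∎

Next we bound the probability of faking an echo. The computation is close to the deception exponents of [17].

Fix $\rho$, a tolerance $\eta>0$ and a length $b$. Let $\mathcal T$ be the set of $(\mathbf x,\mathbf y)\in\mathcal X^b\times\mathcal Y^b$ whose joint type is within $\ell_1$-distance $\eta$ of $\rho\times t$. For $\bullet=\mathrm T$, define $\mathcal T'\subseteq\mathcal X^b\times\mathcal Z^b$ in the same way from $\rho\times q$. For $\bullet=\mathrm A$, let $\mathcal T'=\mathcal X^b\times\mathcal Z^b$.

**Lemma 8.** *For each $\delta>0$ there is an $\eta>0$ such that, for all large $b$ and every $f:\mathcal Z^b\to\mathcal Y^b$,*
$$\Pr\big((\mathbf X,f(\mathbf Z))\in\mathcal T,\ (\mathbf X,\mathbf Z)\in\mathcal T'\big)\le2^{-b(\Delta_\bullet(\rho)-\delta)},$$
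*where $(\mathbf X,\mathbf Z)$ is i.i.d. with law $\rho\times q$.*

*Proof.* We use the standard bounds on types [18, Ch. 2]. Fix a joint type $P$ for $(\mathbf x,f(\mathbf z),\mathbf z)$. There are at most $2^{b\mathbb H_P(Z)}$ choices of $\mathbf z$, and for each at most $2^{b\mathbb H_P(X|Y,Z)}$ choices of $\mathbf x$. Each pair has probability $2^{-b[\mathbb H_P(X,Z)+\mathbb D(P_{XZ}\|\rho\times q)]}$. So the type has probability at most $2^{-bE(P)}$, where
$$E(P)=\mathbb D(P_{XZ}\|\rho\times q)+\mathbb I_P(X;Y|Z).$$
Let $E_\eta$ be the minimum of $E$ over all distributions that satisfy the constraints defining $\mathcal T$ and $\mathcal T'$. By compactness and lower semicontinuity, $E_\eta\to E_0$ as $\eta\to0$. By (4), $E_0=\Delta_\bullet(\rho)$. Choose $\eta$ with $E_\eta\ge E_0-\delta/2$, and sum over the polynomially many types. ∎

The last lemma supplies the schedules. Call $g:[L]\to[J]$ *balanced* if it takes each value $L/J$ times.

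**Lemma 9.** *Let $J$ divide $L$, and suppose that $|\mathcal M|^2J^J(L+1)^J2^LJ^{-\delta L}<1$. Then there are balanced maps $g_m:[L]\to[J]$, $m\in\mathcal M$, such that for all $m\ne m'$ and all $\phi:[J]\to[J]$,*
$$\big|\{\ell:g_{m'}(\ell)=\phi(g_m(\ell))\}\big|<\delta L.\tag{6}$$

*Proof.* Choose the $g_m$ independently and uniformly among balanced maps. Fix $m\ne m'$, $\phi$ and $g_m$. A uniformly random map agrees with $\phi\circ g_m$ in at least $\delta L$ places with probability at most $2^LJ^{-\delta L}$. It is balanced with probability at least $(L+1)^{-J}$. Hence (6) fails with probability at most $(L+1)^J2^LJ^{-\delta L}$. Take a union bound over $m$, $m'$ and $\phi$. ∎

## Appendix B: Proof of Theorem 3, direct part

Fix $\rho$ and a triple with $r>0$, $\alpha\le\kappa$ and $2\alpha-\kappa\le\Delta_\bullet(\rho)$. If $\alpha=0$, Alice simply sends $M$ publicly. So assume $\alpha>0$.

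### A. Code construction

Fix $0<\delta<\min\{\alpha/2,1/4\}$ and take $\eta$ from Lemma 8. Choose $b\ge2/\delta$ so large that Lemma 8 applies and that a block of $b$ uses with i.i.d. $\rho$ inputs has
$$\Pr((\mathbf X,\mathbf Y)\notin\mathcal T)\le\delta/2,\qquad\Pr((\mathbf X,\mathbf Z)\notin\mathcal T')\le\delta/2.$$
Choose $J$ with $\delta\log J>2br+1$. These parameters do not depend on $n$.

Let $L=J\lfloor n/(bJ)\rfloor$ and $|\mathcal M|=2^{\lfloor nr\rfloor}$. Since $n\le b(L+J)$, Lemma 9 provides schedules $g_m$ for all large $n$.

**Key.** The key consists of independent uniform strings $U_\ell\in\{0,1\}^u$ and $V_\ell\in\{0,1\}^v$ for $\ell\in[L]$, where
$$u=\lfloor b(\kappa-\alpha)\rfloor,\qquad v=\lfloor b\alpha\rfloor.$$
Its length is at most $n\kappa$.

**Opening.** Alice sends $M$ publicly and sends $n$ i.i.d. $\rho$ symbols into the channel. The first $bL$ uses form blocks $(\mathbf X_\ell,\mathbf Y_\ell,\mathbf Z_\ell)$ of length $b$, and the rest are ignored. Bob receives a message $M'$ and stores the blocks $\mathbf Y'_\ell$ that he receives.

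**Stages.** For $s=1,\dots,J$, the parties proceed as follows. Each list has $L/J$ entries, in increasing order of $\ell$.

1. Bob sends the list of *challenges* $(\mathbf Y'_\ell,U_\ell)$ for the blocks with $g_{M'}(\ell)=s$.
2. Alice reads the list she receives as entries $(\mathbf y_\ell,\tilde u_\ell)$ for the blocks with $g_M(\ell)=s$. Block $\ell$ *passes her test* if $(\mathbf X_\ell,\mathbf y_\ell)\in\mathcal T$ and $\tilde u_\ell=U_\ell$. She replies with a list containing $V_\ell$ for each block that passes, and the zero string for each block that fails.
3. Bob reads the reply he receives as entries $\tilde v_\ell$ for the blocks with $g_{M'}(\ell)=s$. Block $\ell$ *passes his test* if $\tilde v_\ell=V_\ell$.

**Decoder.** Bob outputs $M'$ if at least $(1-\delta)L$ blocks passed his test. Otherwise he outputs $\mathbf !$.

The code has $2J+1$ public steps. Alice sends at most $nr+Lv\le n(r+\alpha)$ public bits.

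### B. Message error analysis

In an honest run $M'=M$, and block $\ell$ passes both tests whenever $(\mathbf X_\ell,\mathbf Y_\ell)\in\mathcal T$. These events are independent, and each has probability at least $1-\delta/2$. By the law of large numbers, the probability of message error tends to zero.

### C. Authentication rate analysis

Fix an attack. We may give Gríma $M$ and all of $Z_1,\dots,Z_n$ at the start, and we may let him see each reply as soon as Alice receives the corresponding list. Both changes only help him. The steps of the two parties occur in some total order, which he controls.

Let $G$ be the event that $(\mathbf X_\ell,\mathbf Z_\ell)\notin\mathcal T'$ for at most $\delta L$ blocks. It is determined by $\Theta$. It is certain when $\bullet=\mathrm A$, and its probability tends to one when $\bullet=\mathrm T$.

*1) Lucky secrets.* Call $S_\ell=(\mathbf X_\ell,\mathbf Y_\ell,U_\ell)$ and $V_\ell$ the two *secrets* of block $\ell$. Given $M$ and $Z_1,\dots,Z_n$, the $2L$ secrets are independent.

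The secret $S_\ell$ is *opened* when Bob sends his challenge for block $\ell$ or Alice tests that block, whichever is first. The secret $V_\ell$ is opened when Alice sends it after a passed test or Bob tests block $\ell$, whichever is first. Within one step, secrets are opened in increasing order of $\ell$.

Say that $S_\ell$ is *lucky* if it is opened by Alice's test, the test is passed, and $(\mathbf X_\ell,\mathbf Z_\ell)\in\mathcal T'$. Say that $V_\ell$ is lucky if it is opened by Bob's test and the test is passed.

Condition on $M$, on $Z_1,\dots,Z_n$ and on Gríma's coins. No symbol sent after the opening, and no test result, involves an unopened secret. In particular, Bob only stores $\mathbf Y'_\ell$ until he sends its challenge. So the choice of the next secret to be opened, and any guess tested against it, are functions of the secrets already opened. That secret is independent of them. Its conditional probability of being lucky is therefore at most $2^{-v}$ for $V_\ell$, and at most $\pi(\mathbf Z_\ell)$ for $S_\ell$, where
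$$\pi(\mathbf z)=2^{-u}\max_{\mathbf y}\Pr\big((\mathbf X,\mathbf y)\in\mathcal T,\ (\mathbf X,\mathbf z)\in\mathcal T'\,\big|\,\mathbf Z=\mathbf z\big).$$

It follows that a fixed set of secrets are all lucky with conditional probability at most the product of their bounds. To see this, start from that product, and replace each factor by the indicator of being lucky when its secret is opened. The resulting process is a nonnegative supermartingale, and it ends at one if all these secrets are lucky.

Now fix $\mathcal B\subseteq[L]$. Sum over the choices of one secret from each block of $\mathcal B$, and average over the independent $\mathbf Z_\ell$. This gives
$$\Pr(\text{every block of }\mathcal B\text{ has a lucky secret})\le\big(\mathbb E[\pi(\mathbf Z)]+2^{-v}\big)^{|\mathcal B|}.\tag{7}$$
Apply Lemma 8 with $f(\mathbf z)$ equal to the maximizer in $\pi(\mathbf z)$. Since $\kappa-\alpha+\Delta_\bullet(\rho)\ge\alpha$ and $b\delta\ge2$,
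$$\mathbb E[\pi(\mathbf Z)]+2^{-v}\le2^{-u-b(\Delta_\bullet(\rho)-\delta)}+2^{-v}\le4\cdot2^{-b(\alpha-\delta)}\le2^{-b(\alpha-2\delta)}.\tag{8}$$

*2) A forgery needs many lucky secrets.* Bob's $s$-th *window* is the interval from his $s$-th list of challenges to his receipt of the reply. His windows are disjoint. Say that block $\ell$ is *relayed* if Alice tests it during Bob's window number $g_{M'}(\ell)$.

Let $\phi(s)$ be the number of the window in which Alice performs her stage-$s$ tests, with $\phi(s)=1$ if there is none. A relayed block satisfies $g_{M'}(\ell)=\phi(g_M(\ell))$. Since (6) holds for every $\phi$, fewer than $\delta L$ blocks are relayed whenever $M'\ne M$.

Consider a block that passes Bob's test, is not relayed, and has $(\mathbf X_\ell,\mathbf Z_\ell)\in\mathcal T'$. There are two cases.

- The block did not pass Alice's test before Bob tested it. Then Bob's test opened $V_\ell$, so $V_\ell$ is lucky.
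- The block passed Alice's test before Bob tested it. As it is not relayed, her test came before Bob's challenge for it. So her test opened $S_\ell$, and $S_\ell$ is lucky.

Hence a forgery on the event $G$ requires at least $(1-3\delta)L$ blocks with a lucky secret.

*3) The exponent.* Take a union bound over at most $2^L$ sets $\mathcal B$, and use (7), (8) and $1/b\le\delta$. We obtain
$$\Pr\big(\hat M\notin\{M,\mathbf !\},\ G\big)\le2^{-bL\alpha_\delta},\qquad\alpha_\delta=(1-3\delta)(\alpha-2\delta)-\delta.\tag{9}$$
For $\bullet=\mathrm A$, the left side is $\mathbb E[\omega]$. For $\bullet=\mathrm T$, Markov's inequality gives
$$\Pr\big(\omega>2^{-bL(\alpha_\delta-\delta)}\big)\le\Pr(G^c)+2^{-bL\delta},$$
which tends to zero uniformly over attacks. Now $bL/n\to1$ as $n\to\infty$, and $\alpha_\delta\to\alpha$ as $\delta\to0$. So the triple is achievable. Choosing $\rho$ to maximize $\Delta_\bullet(\rho)$ completes the proof. ∎

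## Appendix C: Proof of Theorem 4 and of the converse in Theorem 3

We use the following fact several times:
$$0\le F\le1\ \text{ and }\ \mathbb E[F]\ge a\quad\Longrightarrow\quad\Pr(F\ge a/2)\ge a/2.\tag{10}$$

### A. Forging with a guessed key

Let $p_k$ be the probability that an honest run is correct given $K=k$. To *forge with key $\hat k$*, Gríma runs his own copy of Alice against Bob. He gives the copy the key $\hat k$ and a fresh uniform message, and he simulates $t$ himself. If $\hat k=K$, he succeeds with a conditional probability
$$\sigma(M,K)\ge p_K-|\mathcal M|^{-1}.$$
A uniform guess $\hat k$ gives $\omega\ge\sigma(M,K)/|\mathcal K|$, and $\mathbb E[\sigma]\ge2\gamma$. With (10), this proves (a).

Let $\mathcal K^*=\{k:p_k\ge|\mathcal M|^{-1}+\gamma\}$. Then $\sigma\ge\gamma$ on $\mathcal K^*$, and in an honest run
$$\Pr(\hat M=M,\ K\in\mathcal K^*)\ge1-\epsilon-|\mathcal M|^{-1}-\gamma=\gamma.\tag{11}$$

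### B. A reference experiment

Let $(\zeta,\nu)$ attain the minimum in (5). On the support of $\zeta$, put
$$\imath(x,y,z)=\log\frac{\zeta(y,z|x)}{q(z|x)\nu(y|z)}.$$
This is finite because $\Delta_\bullet$ is finite. Let $\beta$ be an upper bound on $|\imath|$ for both metrics.

Let $\tilde P$ be the law of an honest run in which $(Y_i,Z_i)$ is drawn from $\zeta(\cdot,\cdot|X_i)$. The $\mathcal Y$-marginal of $\zeta$ is $t$, so (11) holds under $\tilde P$.

The *transcript* $\tau$ has one entry for each step: the public symbol, or the pair $(y_i,z_i)$. Call Bob's public symbols *backward* entries and all others *forward* entries. Let $\xi=(m,k,\text{Alice's coins})$. Then $\xi$ and $\tau$ determine the inputs $x_i$, and
$$\tilde P(\tau|\xi)=1_\xi(\tau)\,B(\tau|k)\prod_{i=1}^n\zeta(y_i,z_i|x_i).\tag{12}$$
Here $1_\xi(\tau)$ indicates that Alice's public symbols in $\tau$ are the ones she would send. The factor $B(\tau|k)$ is the probability that Bob, with key $k$, produces the backward entries when fed the forward ones.

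Averaging over the message and Alice's coins gives $\tilde P(\tau|k)=A(\tau|k)B(\tau|k)$ for a function $A$. Also $\tilde P(\tau)=\bar A(\tau)\bar B(\tau)$, where
$$\bar A(\tau)=\prod_{s\text{ forward}}\tilde P(\tau_s|\tau_1,\dots,\tau_{s-1}),\qquad\bar B(\tau)=\prod_{s\text{ backward}}\tilde P(\tau_s|\tau_1,\dots,\tau_{s-1}).$$
By Bayes' rule,
$$\tilde P(k|\tau)=\frac{A(\tau|k)\,B(\tau|k)}{|\mathcal K|\,\bar A(\tau)\,\bar B(\tau)}.\tag{13}$$
All ratios below are evaluated on the support of $\tilde P$. If Gríma reaches a history of $\tilde P$-probability zero, he acts arbitrarily.

### C. Two attacks

**Attack 1.** Gríma ignores Alice. He draws each forward entry from $\tilde P(\cdot|\tau_1,\dots,\tau_{s-1})$ and gives Bob the public symbol or $y_i$. Given $K=k$, the transcript $\tau$ has probability
$$\bar A(\tau)B(\tau|k)=\frac{\tilde P(\tau|k)}{\Lambda_1},\qquad\Lambda_1=\frac{A(\tau|k)}{\bar A(\tau)}.\tag{14}$$
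Given $(k,\tau)$, Bob's output has the same law as under $\tilde P$.

**Attack 2.** Gríma first plays Bob's part with Alice. On seeing $z_i$, he draws $y_i$ from $\nu(\cdot|z_i)$. He draws each backward entry from $\tilde P(\cdot|\tau_1,\dots,\tau_{s-1})$. When Alice has finished, he draws $\hat K$ from $\tilde P(\cdot|\tau)$ and forges with that key.

Given $\xi$, the probability that the first phase produces $\tau$ and $\hat K=k$ is
$$1_\xi(\tau)\,\bar B(\tau)\,\tilde P(k|\tau)\prod_{i=1}^nq(z_i|x_i)\nu(y_i|z_i)=\frac{\tilde P(\tau|\xi)}{\Lambda_2},\tag{15}$$
where, by (12),
$$\Lambda_2=\frac{B(\tau|k)}{\bar B(\tau)\,\tilde P(k|\tau)}\;2^{\sum_i\imath(x_i,y_i,z_i)}.$$

When $\bullet=\mathrm T$, the same ratio $\Lambda_2$ holds conditionally on all of $\Theta$. Indeed, $\zeta_Z=q$, so we can realize $\tilde P$ by reading $Z_i=Z_i(X_i)$ from the true noise table and then drawing $Y_i$ with probabilities $\zeta(y,Z_i|X_i)/q(Z_i|X_i)$. Then $\Theta$ has its true law under $\tilde P$. Conditioning on the table multiplies both (12) and the left side of (15) by $\prod_i1\{z_i=Z_i(x_i)\}/q(z_i|x_i)$.

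### D. Balancing the attacks

By (13),
$$\Lambda_1\Lambda_2=|\mathcal K|\;2^{\sum_i\imath(X_i,Y_i,Z_i)}.\tag{16}$$
Under $\tilde P$, given the past and $X_i$, the $i$-th summand has mean $D_{\zeta,\nu}(X_i)\le\Delta_\bullet$ and variance at most $\beta^2$. The centred summands are martingale differences. Chebyshev's inequality therefore gives
$$\tilde P(\Lambda_1\Lambda_2>\lambda_\bullet^2)\le\gamma/3.\tag{17}$$
By (11) and (17), with $\tilde P$-probability at least $2\gamma/3$ we have $\hat M\ne\mathbf !$, $K\in\mathcal K^*$ and $\min\{\Lambda_1,\Lambda_2\}\le\lambda_\bullet$. So one of two cases holds.

*Case 1: $\tilde P(\hat M\ne\mathbf !,\ \Lambda_1\le\lambda_\bullet)\ge\gamma/3$.* Put
$$F(m,k)=\tilde P\big(\hat M\notin\{m,\mathbf !\},\ \Lambda_1\le\lambda_\bullet\,\big|\,K=k\big).$$
By (14), Attack 1 has $\omega(\Theta)\ge F(M,K)/\lambda_\bullet$. Averaging over uniform $m$ and $k$ gives
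$$\mathbb E[F]\ge(1-|\mathcal M|^{-1})\gamma/3\ge\gamma^2/6,$$
since $\gamma>0$ forces $|\mathcal M|\ge2$.

*Case 2: $\tilde P(K\in\mathcal K^*,\ \Lambda_2\le\lambda_\bullet)\ge\gamma/3$.* By (15), Attack 2 has $\Pr(\hat K=K\in\mathcal K^*)\ge\gamma/(3\lambda_\bullet)$. Hence $\mathbb E[\omega]\ge\gamma^2/(3\lambda_\bullet)$. When $\bullet=\mathrm T$, the conditional form of (15) also gives $\omega(\Theta)\ge F/\lambda_{\mathrm T}$, where
$$F=\gamma\,1\{K\in\mathcal K^*\}\,\tilde P(\Lambda_2\le\lambda_{\mathrm T}|\Theta),\qquad\mathbb E[F]\ge\gamma^2/3.$$

In both cases, (b) follows by taking $\bullet=\mathrm A$, and (c) follows from (10) by taking $\bullet=\mathrm T$. This proves Theorem 4. ∎

### E. The converse in Theorem 3

Take the codes of Definition 2 with $\delta<\min\{r,1/200\}$. For large $n$ we have $\gamma\ge1/4$, and so $\gamma^2/12>\delta$. Under either metric, Theorem 4 then forces
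$$2^{-n(\alpha-\delta)}\ge\max\Big\{\frac{\gamma}{|\mathcal K|},\ \frac{\gamma^2}{12\lambda_\bullet}\Big\}.$$
Use $|\mathcal K|\le2^{n(\kappa+\delta)}$, and let $n\to\infty$ and then $\delta\to0$. This gives (3). ∎

## Appendix D: Proofs of Theorem 5 and Corollary 6

### A. Proof of Theorem 5

The code of Appendix B is $(\rho,r_0)$-probing when $r+\alpha\le r_0$. This proves the direct part.

For the converse, repeat Appendix C with a pair $(\zeta,\nu)$ that attains the first minimum in (4), ignoring inputs with $\rho(x)=0$. The summands in (16) are now i.i.d. and bounded, with mean $\Delta_\bullet(\rho)$. So (17) holds with $\Delta_\bullet(\rho)$ in place of $\Delta_\bullet$. The rest of the argument gives $\alpha\le\kappa$ and $2\alpha-\kappa\le\Delta_\bullet(\rho)$.

It remains to bound $r+\alpha$. Given $K$, Bob's coins and his $n$ noisy symbols, let $\mathcal D$ be the set of messages he can output as Alice's public symbols range over all values. In an honest run of a probing code, $\mathcal D$ is independent of $M$. Hence
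$$1-\epsilon\le\Pr(M\in\mathcal D)=\mathbb E|\mathcal D|/|\mathcal M|.$$
Let Gríma give Bob i.i.d. noisy symbols with the output law of $\rho\times t$, together with uniform public symbols. The law of $(M,K,\mathcal D)$ is unchanged, and
$$\omega\ge2^{-nr_0}|\mathcal M|\,F,\qquad F=\mathbb E\big[\,|\mathcal D\setminus\{M\}|\ \big|\ M,K\big]\big/|\mathcal M|.$$
Here $0\le F\le1$ and $\mathbb E[F]\ge2\gamma$. Taking expectations for the average metric, and using (10) for the typical metric, gives $r+\alpha\le r_0$. ∎

### B. Proof of Corollary 6

Since the regions are closed, we may assume $r+\alpha<(1-\theta)C$. Use the code of Appendix B with block length $\lfloor\theta n\rfloor$ and rates $(r,\alpha,\kappa)/\theta$. Alice has $J+1$ public messages, of total length at most $n(r+\alpha)$. Send each of them over the remaining channel uses, with a channel code for $t$ whose maximal error probability vanishes. As $J$ is fixed, the probability of message error still tends to zero.

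An attack on the new code yields an attack on the old one. Gríma sees each public message, so he can simulate its encoding, both channel outputs, and Bob's channel decoder. Thus (9) still holds, and the triple is achievable.

Statement (i) follows from Theorem 3 and Lemma 7. For (ii), Lemma 7 gives $\Delta_\bullet>0$. Choose $\theta$ with $r<(1-\theta)C$, and take
$$0<\kappa\le\min\{\theta\Delta_\bullet,\ (1-\theta)C-r\}.\qquad∎$$
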